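# TENSOR SUBCATEGORIES OF MODULES OVER AFFINE QUANTUM GROUPS

Claude

*Autonomous unpublished manuscript*

**Introduction.** Let $\mathcal C$ be the category of finite-dimensional modules over the quantum loop algebra of a simple Lie algebra, with $q$ not a root of unity. In type $A$, Ginzburg and Vasserot [GV], [V] computed the simple objects of $\mathcal C$, and [V] identifies the classes of the standard modules with tensor products of fundamental modules. Most later work on tensor products, from [N], [K], [HL] to [Dr], [S], concerns their simple constituents. But $\mathcal C$ is far from semisimple. This paper asks which modules, simple or not, can be built from given ones by tensor operations.

For a group, tensor subcategories correspond to normal subgroups, and a classical loop group has many congruence subgroups. We show that these disappear in the quantum case, in all types. *A single non-trivial simple module, together with its spectral shifts, generates every module with trivial central character.* Theorem 2 is the precise form. It classifies the shift-stable tensor subcategories, and all tensor subcategories for $\mathfrak{sl}_2$. It implies that a module is a subquotient of a sum of tensor products of fundamental modules exactly when an explicit nilpotent central operator vanishes on it (Theorem 3). For simple modules this is a theorem of Chari and Pressley. At $q=1$ only semisimple modules arise in this way.

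The closest earlier results are the descriptions of the blocks of $\mathcal C$ in [EM], [CM], [KKOP]. Our central operator is an algebraic counterpart of the central elements of Etingof and Moura. The proof of Theorem 1 uses the cell ideals of Beck and Nakajima [BN]; see also [F].

The first section recovers every module from infinitesimal deformations of tensor products. The second contains the classification, and the third its consequences. There are two limitations. In rank at least two there are further tensor subcategories, which are not shift-stable and which we do not classify. Also, we do not decompose a given tensor product, and we make no progress on the conjecture of [HL] that real simple modules are cluster monomials.

## 1. Thickened tensor products.

**1.0. Background.** Let $\mathfrak g$ have Cartan matrix $(c_{ij})_{i,j\in I}$, with minimal symmetrizer $(d_i)$, and put $q_i=q^{d_i}$. Let $\mathbf U$ be the quantum loop algebra over $\mathbb C$, with Drinfeld generators $x^\pm_{i,r}$, $h_{i,r}$, $k_i^{\pm1}$. It is finitely generated. Modules are of type 1. The elements $p_{i,r}=r\,h_{i,r}/[r]_{q_i}$ satisfy
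$$[p_{i,r},x^\pm_{j,s}]=\pm C_{ij}(r)\,x^\pm_{j,r+s},\qquad C_{ij}(r)=[rc_{ij}]_{q_i}/[r]_{q_i}.\tag{1}$$
The dual $M^*$ is taken so that $M^*\otimes M\to\mathbb C$ and $\mathbb C\to M\otimes M^*$ are morphisms. We use the following known facts.

(a) We may choose the Drinfeld–Jimbo coproduct or its opposite so that, for all $r\neq0$,
$$\Delta(h_{i,r})\in h_{i,r}\otimes1+1\otimes h_{i,r}+\sum_{\beta>0}\mathbf U_{-\beta}\otimes\mathbf U_\beta,$$
where $\mathbf U_\beta$ is the weight space of weight $\beta$ [Da].

(b) Let $\mathcal Y$ be the group of Laurent monomials in variables $Y_{i,a}$, $(i,a)\in I\times\mathbb C^\times$. Each joint generalized eigenvalue of the $p_{i,r}$ on an object of $\mathcal C$ has the form $\sum_a u_{i,a}a^r$. It is recorded by the *$\ell$-weight* $m=\prod Y_{i,a}^{u_{i,a}}\in\mathcal Y$. The $\ell$-weights of a tensor product, with multiplicities, are the products of those of the factors [FR]. The simple modules $L(m)$ are labelled by the dominant monomials. The module $L(m)$ is a composition factor of the corresponding product of fundamental modules $V_i(a)=L(Y_{i,a})$.

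(c) Let $A_{j,a}$ be the monomial with eigenvalues $C_{ij}(r)a^r$. It is $Y_{j,aq_j^{-1}}Y_{j,aq_j}$ divided by a dominant monomial involving exactly the neighbours of $j$. Let $\mathcal A$ be the group generated by the $A_{j,a}$, and put $\Xi=\mathcal Y/\mathcal A$. Every object of $\mathcal C$ is the direct sum of submodules according to the class of its $\ell$-weights in $\Xi$ [CM]. We call these classes *blocks*. The neutral one is *principal*.

(d) Put $g_{i,a}(m)=u_{i,a}-u_{i,aq_i^2}$. In $L(m)$, the $\ell$-weights lying $\alpha_i$ below the highest weight are the $mA_{i,aq_i}^{-1}$, with multiplicity $\max(g_{i,a}(m),0)$. This follows from the string factorization for $\mathfrak{sl}_2$ [CP1], [FM].

(e) Choose $\epsilon_i\in\{0,1\}$ with $\epsilon_i-\epsilon_j\equiv\min(d_i,d_j)\pmod 2$ for neighbours $i,j$. The *place* of $(i,a)$ is the class of $aq^{\epsilon_i}$ in $\mathbb C^\times/q^{2\mathbb Z}$. All variables in one $A_{j,a}$ have the same place. So do all variables in the $\ell$-weights of one $V_i(a)$.

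There are an involution $i\mapsto i^*$ and a power $\kappa\ne1$ of $q$ such that $V_i(a)^*\simeq V_{i^*}(a\kappa)$. The pairs $(i,a)$ and $(i^*,a\kappa)$ have the same place, and $Y_{i,a}Y_{i^*,a\kappa}\in\mathcal A$ [FM].

(f) There is a finite set $\Sigma=\Sigma^{-1}\subset q^{\mathbb Z}\setminus\{1\}$ with the following properties. Call $a,b$ *unlinked* if $a/b\notin\Sigma$. The normalized $R$-matrix $V_i(a)\otimes V_j(b)\to V_j(b)\otimes V_i(a)$ is rational in $a/b$, and is regular and invertible at unlinked parameters. A product of fundamental modules with pairwise unlinked parameters is simple [FM], [K].

(g) Let $\lambda=\omega_{i_1}+\dots+\omega_{i_d}$. The global Weyl module $W(\lambda)$ is the universal integrable module generated by a vector of weight $\lambda$ killed by all $x^+_{i,r}$. Put $R=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$. Let $B\subset R$ be the ring of invariants of the permutations preserving the sequence $(i_k)$.

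The top weight space of $W(\lambda)$ is $B$, with $p_{i,r}$ acting by $\sum_{i_k=i}z_k^r$. This makes $W(\lambda)$ a $(\mathbf U,B)$-bimodule, finitely generated over $B$ [CP2]. All its fibres have dimension $\prod_k\dim V_{i_k}(1)$ [BN], [CM]. Hence $W(\lambda)$ is projective over $B$.

For a set of places $\Omega$, let $\mathcal Y_\Omega$ be the group generated by the variables with place in $\Omega$. Put $\mathcal A_\Omega=\mathcal A\cap\mathcal Y_\Omega$ and $\Xi_\Omega=\mathcal Y_\Omega/\mathcal A_\Omega$. By (e), $\mathcal A_\Omega$ is generated by the $A_{j,a}$ it contains. A module is *supported on* $\Omega$ if its $\ell$-weights lie in $\mathcal Y_\Omega$.

**1.1. Thickenings.** Let $S$ be a commutative $\mathbb C$-algebra and $z\in S^\times$. Multiplying $x^\pm_{i,r}$ and $h_{i,r}$ by $z^r$ defines a Hopf automorphism of $\mathbf U\otimes S$. Let $M(z)$ be the twist of $M\otimes S$ by it. The functor $M\mapsto M(z)$ is exact and monoidal. Write $V_i(z)$ for the twist of $V_i(1)$.

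A *base* is a finite-dimensional local commutative $\mathbb C$-algebra $S$, with maximal ideal $\mathfrak m_S$. A *thickened product* over a base $S$ is a module
$$P=V_{i_1}(a_1e^{x_1})\otimes_S\cdots\otimes_SV_{i_d}(a_de^{x_d}),\qquad a_k\in\mathbb C^\times,\quad x_k\in\mathfrak m_S.\tag{2}$$
It is free over $S$. As an object of $\mathcal C$ it lies in the block of $\prod Y_{i_k,a_k}$. An *extension* of $S$ is a base $S'\supset S$ which is free over $S$.

**Lemma 1.** *Let $s_1,s_2,\dots\in\mathfrak m_S$ be almost all zero. There are an extension $S'$ and $x_1,\dots,x_N\in\mathfrak m_{S'}$ such that $\sum_kx_k^n=s_n$ for all $n\ge1$.*

*Proof.* The series $f(u)=\exp(-\sum s_nu^n/n)$ is a polynomial, congruent to $1$ modulo $\mathfrak m_S$. Take $N\ge\deg f$. The splitting algebra $S'$ of the monic polynomial $T^Nf(1/T)$ is free over $S$. Its generators $x_k$ are nilpotent, so it is local. Now take the logarithm of $f(u)=\prod(1-x_ku)$. ∎

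**Lemma 2.** *If $x_1,\dots,x_N$ and $x'_1,\dots,x'_N$ in $\mathfrak m_S$ have the same power sums, then $\bigotimes_kV_i(ae^{x_k})\simeq\bigotimes_kV_i(ae^{x'_k})$ over $\mathbf U\otimes S$.*

*Proof.* The module $V_i(a)^{\otimes N}$ is simple by (f). So the natural map $W(N\omega_i)\otimes_BS\to\bigotimes_k V_i(ae^{x_k})$ is onto by Nakayama's lemma. It is bijective because the ranks agree. The homomorphism $B\to S$ depends only on the power sums of the $x_k$. ∎

In the notation of (g), put $\mathbf P=V_{i_1}(z_1)\otimes_R\cdots\otimes_RV_{i_d}(z_d)$. The natural map
$$W(\lambda)\otimes_BR\longrightarrow\mathbf P\tag{3}$$
is a map of projective $R$-modules of equal rank. By (f) it is onto at a general point. Thus it is injective with torsion cokernel, and a general fibre of $W(\lambda)$ is simple.

**1.2. The subquotient theorem.**

**Theorem 1.** *Every $M\in\mathcal C$ supported on $\Omega$ is a subquotient of a finite direct sum of thickened products supported on $\Omega$.*

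*Proof.* Choose a finite set $\Lambda$ of dominant weights, closed downwards for the dominance order, whose Weyl group orbits contain the weights of $M$. We use induction on $|\Lambda|$, the empty case being trivial.

Let $\mathbf A$ be the quotient of $\mathbf U$ by the Laurent polynomials in the $k_i$ that vanish on these orbits. Its modules are the $\mathbf U$-modules with weights in these orbits, and they are integrable. Let $\lambda\in\Lambda$ be maximal, let $e\in\mathbf A$ be the idempotent of weight $\lambda$, and put $J=\mathbf Ae\mathbf A$. The set of weights of an integrable module is stable under the Weyl group, so the induction hypothesis applies to $\mathbf A/J$-modules. The universal properties give $\mathbf Ae=W(\lambda)=:W$ and $e\mathbf Ae=B$.

Put $E=\operatorname{End}_B(W)$ and consider the maps
$$\mathbf Ae\otimes_Be\mathbf A\twoheadrightarrow J\longrightarrow E.$$
The anti-automorphism exchanging $x^+_{i,r}$ with $x^-_{i,r}$ and fixing $h_{i,r},k_i$ shows that $e\mathbf A\simeq W$ over $B$. So the composite is a $B$-linear map of projective modules of equal rank. At a point where the fibre of $W$ is simple, its image is a non-zero ideal of a matrix algebra, hence everything. Since $B$ is a domain, the composite is injective. We may therefore regard $J$ as a $B$-submodule of $E$.

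Let $\mathfrak a\subset B$ be the annihilator of $eM$. Then $\mathfrak aJ=\mathbf A\mathfrak a\mathbf A$ kills $M$. By the Artin–Rees lemma there is $K\ge1$ with
$$J\cap\mathfrak a^KE\subset\mathfrak aJ.$$

Put $W'=W/\mathfrak a^KW$. By (3), $W$ embeds in the finite $B$-module $\mathbf P$. By Artin–Rees again, $W'$ is a subquotient of $\mathbf P/\mathfrak a^{K'}\mathbf P$ for large $K'$. The latter is a direct sum of thickened products whose monomials $\prod Y_{i_k,a_k}$ are $\ell$-weights of $eM$. So the theorem holds for $W'$, and $W'$ is supported on $\Omega$.

Let $\mathfrak b\subset\mathbf A$ be the annihilator of $M\oplus W/\mathfrak aW$, and put $M'=\mathbf A/(\mathfrak b^K+J)$. In a finitely generated algebra, powers of an ideal of finite codimension have finite codimension. So $M'$ is finite-dimensional. Its composition factors are among those of $M\oplus W/\mathfrak aW$. Hence the theorem holds for $M'$ by induction.

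Suppose that $u\in\mathbf A$ kills $M'\oplus W'$. Write $u=b+j$ with $b\in\mathfrak b^K$ and $j\in J$. The element $b$ kills $M$ and $W'$. Thus $j$ kills $W'$, and since $W$ is projective,
$$j\in J\cap\operatorname{Hom}_B(W,\mathfrak a^KW)=J\cap\mathfrak a^KE\subset\mathfrak aJ.$$
So $u$ kills $M$. Therefore $M$ is a module over the image of $\mathbf A$ in $\operatorname{End}(M'\oplus W')$. It is then a subquotient of a sum of copies of $M'\oplus W'$. ∎

**1.3. The central operator.** Let $\mathcal S$ be the space of all families of complex numbers indexed by $j\in I$ and $r\ge1$. For $n\ge0$ put
$$Y_{i,a}^{(n)}=(\delta_{ij}\,r^na^r)_{j,r}\in\mathcal S.$$
These families are linearly independent. Extend $m\mapsto m^{(n)}$ to a homomorphism $\mathcal Y\to\mathcal S$, and let $\mathcal R$ be the span of all $A_{j,a}^{(n)}$.

The span of all $Y^{(n)}_{i,a}$ in $\mathcal S/\mathcal R$ is a direct sum $\bigoplus_{n\geq0}\mathfrak c_n$, with $\mathfrak c_n\simeq\Xi\otimes\mathbb C$. Put $\mathfrak n=\bigoplus_{n\ge1}\mathfrak c_n$. Let $\mathfrak n_\Omega$ be the subspace spanned by the variables with place in $\Omega$.

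For $M\in\mathcal C$, the operators $p_{j,r}$ form an element of $\operatorname{End}(M)\otimes\mathcal S$. Let $c_M$ be its image in $\operatorname{End}(M)\otimes\mathcal S/\mathcal R$. It is natural in $M$.

**Proposition 3.** *We have $c_M\in\operatorname{End}_{\mathbf U}(M)\otimes(\mathfrak c_0\oplus\mathfrak n)$. Its component $\nu_M$ along $\mathfrak n$ has the following properties.*

*(i) On the thickened product (2) it is the scalar $\sum_k\sum_{n\ge1}(x_k^n/n!)\otimes Y^{(n)}_{i_k,a_k}$.*

*(ii) Its coefficients are commuting nilpotent operators. If $M$ is supported on $\Omega$, then $\nu_M\in\operatorname{End}(M)\otimes\mathfrak n_\Omega$.*

*(iii) $\nu_{M\otimes N}=\nu_M\otimes1+1\otimes\nu_N$, and $\nu_{M^*}$ is minus the transpose of $\nu_M$. The same holds for the other dual.*

*(iv) For $\eta\in\mathfrak m_S\otimes\mathfrak n_\Omega$ there is a thickened product $Q$ over an extension of $S$, with $\ell$-weights in $\mathcal A_\Omega$, such that $\nu_Q=\eta$.*

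*Proof.* Fix $j$ and a sign. By (1), suitable multiples of $\operatorname{ad}p_{j,1}$ and $\operatorname{ad}p_{j,-1}$ act as mutually inverse shifts on the finite-dimensional span of the operators $x^\pm_{j,s}|_M$. So $s\mapsto x^\pm_{j,s}|_M$ is a combination of sequences $s^na^s$ with $a\neq0$ (compare [Y]). By (1) again, the commutator of the family $(p_{i,r})$ with $x^\pm_{j,s}$ lies in $\operatorname{End}(M)\otimes\mathcal R$. Thus $c_M$ commutes with $\mathbf U$.

We claim that $c$ acts on (2) by the sum in (i), with the terms $n=0$ included. By naturality it suffices to treat the bases $R/\mathfrak m^K$, where $\mathfrak m$ is the ideal of the point $(a_k)$. The claim holds on the top weight space by (a). Apply a linear form on $\mathcal S/\mathcal R$ to the difference of the two sides, and let $K\to\infty$. We get an endomorphism of the $\mathfrak m$-adic completion of $\mathbf P$ which commutes with $\mathbf U\otimes R$ and kills the top vector. The cokernel of (3) is torsion and the completion is torsion-free, so this endomorphism is zero.

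The first assertion, (ii) and the formula for $\nu_{M\otimes N}$ now hold for thickened products. They hold in general by Theorem 1 and naturality. Naturality for the evaluation maps gives the formula for duals.

For (iv), write $\eta=\sum(s_{i,a,n}/n!)\otimes Y_{i,a}^{(n)}$ with $s_{i,a,n}\in\mathfrak m_S$, and apply Lemma 1 for each $(i,a)$. Then add unthickened dual factors to reach the principal block. ∎

In particular $\nu$ vanishes on simple modules.

## 2. The classification.

**2.1. Statement.** A *tensor subcategory* of $\mathcal C$ is a full subcategory containing the trivial module and closed under finite direct sums, subquotients, tensor products and both duals. Its *support* is the smallest set of places on which all its objects are supported.

Given a set of places $\Omega$, a subgroup $\Gamma\subset\Xi_\Omega$ and a subspace $\mathfrak h\subset\mathfrak n_\Omega$, let $\mathcal C(\Omega,\Gamma,\mathfrak h)$ consist of the modules $M$ which are supported on $\Omega$, have blocks in $\Gamma$, and satisfy $\nu_M\in\operatorname{End}(M)\otimes\mathfrak h$. It is a tensor subcategory by Proposition 3. It determines $\Omega$ and $\Gamma$ by (e), and it determines $\mathfrak h$ by Proposition 3(iv) applied to the dual numbers.

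**Theorem 2.** *Let $\mathcal T$ be a tensor subcategory with support $\Omega$, and let $\mathcal M$ be the set of dominant monomials $m$ with $L(m)\in\mathcal T$. The following are equivalent.*

*(i) For every $(i,a)$ with place in $\Omega$, the function $g_{i,a}$ takes both positive and negative values on $\mathcal M$.*

*(ii) $\mathcal T$ contains every module $M$ with $\ell$-weights in $\mathcal A_\Omega$ and $\nu_M=0$.*

*(iii) $\mathcal T=\mathcal C(\Omega,\Gamma,\mathfrak h)$ for some $\Gamma$ and $\mathfrak h$.*

*These conditions hold whenever $\mathcal M$ is stable under the shifts $Y_{i,a}\mapsto Y_{i,aq^{\pm2}}$.*

We keep the notation $\mathcal T,\Omega,\mathcal M$ for the rest of the section. The set $\mathcal M$ is a monoid. Let $\mathcal G\subset\mathcal Y_\Omega$ be the group it generates.

**2.2. Simple modules.**

**Lemma 4.** *Let $m_1,m_2$ be dominant, with $g_{i,a}(m_1)>0>g_{i,a}(m_2)$. Then $m_1m_2A_{i,aq_i}^{-1}$ is the highest monomial of a composition factor of $L(m_1)\otimes L(m_2)$.*

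*Proof.* By (b) and (d), this monomial has multiplicity $g_{i,a}(m_1)$ in the tensor product and a smaller multiplicity in $L(m_1m_2)$. So it occurs in another composition factor. The highest weight of that factor is strictly below the top weight, and at most $\alpha_i$ below it. Hence the monomial is its highest one. ∎

The next lemma is a standard argument on singular vectors, going back to [CP1].

**Lemma 5.** *Let $N\in\mathcal C$. Every simple submodule of $L(m)\otimes N$ has highest monomial $mm'$, with $m'$ an $\ell$-weight of $N$.*

*Proof.* Grade $\mathbf U\otimes\mathbf U$ and $L(m)\otimes N$ by the height of the weight in the first factor. By (a), the leading term of $\Delta(h_{i,r})$ is $h_{i,r}\otimes1+1\otimes h_{i,r}$. The leading term of $\Delta(x^+_{i,0})$ is $x^+_{i,0}\otimes k$, where $k$ is a power of $k_i$. Taking commutators with $\Delta(h_{i,\pm1})$, we find that the leading term of $\Delta(x^+_{i,r})$ is $x^+_{i,r}\otimes k$ for all $r$.

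Let $w$ be the highest vector of a simple submodule, and $w_0$ its leading component. All $x^+_{i,r}\otimes1$ kill $w_0$. Since $L(m)$ is simple, $w_0=v\otimes w'$ with $v$ the highest vector of $L(m)$. Also, $w_0$ is an eigenvector of $h_{i,r}\otimes1+1\otimes h_{i,r}$, with the same eigenvalue as that of $h_{i,r}$ on $w$. So $w'$ is an eigenvector, and we take for $m'$ its $\ell$-weight. ∎

**Proposition 6.** *If (i) holds, then $\mathcal T$ contains $L(m)$ for every dominant $m\in\mathcal A_\Omega$.*

*Proof.* Lemma 4 gives $\mathcal A_\Omega\subset\mathcal G$. The finitely many $\ell$-weights of $L(m)$ lie in $\mathcal A_\Omega$. Clearing denominators, we find $m_0\in\mathcal M$ such that $m_0m'\in\mathcal M$ for every such $\ell$-weight $m'$.

Let $L'$ be a simple submodule of $L(m_0)\otimes L(m)$. It belongs to $\mathcal T$ by Lemma 5. Adjunction gives a non-zero map $L(m_0)^*\otimes L'\to L(m)$, so $L(m)\in\mathcal T$. ∎

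**2.3. Thickened products.** Assume (i). In this subsection all thickened products are supported on $\Omega$, and tensor products are taken over the base. Call a thickened product *good* if it lies in $\mathcal T$. We use four rules.

- If $P$ and $Q$ are good, so is $P\otimes Q$, being a quotient of $P\otimes_{\mathbb C}Q$.
- If $P$ is good, so is $P^\vee=\operatorname{Hom}_S(P,S)$, being a submodule of $P^*\otimes_{\mathbb C}S$.
- If $P\otimes Q$ and $Q$ are good, so is $P$. Indeed the coevaluation $S\to Q\otimes Q^\vee$ is split injective over $S$, so $P$ embeds in $P\otimes Q\otimes Q^\vee$.
- $P$ is good if and only if it is good after an extension of the base, since the extension replaces $P$ by a sum of copies of itself.

Let $D(S)$ be the free abelian group on the points $y=(i,ae^x)$, where $x\in\mathfrak m_S$ and $(i,a)$ has place in $\Omega$. Write $V_y=V_i(ae^x)$. The *divisor* of a thickened product is the sum of its points. Two points are unlinked if their parameters $a$ are.

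Put $\sigma(i,z)=(i^*,z\kappa)$, so that $V_y^\vee\simeq V_{\sigma y}$. Let $D_0(S)$ be the subgroup generated by the $y+\sigma y$. A *dual pair* is a pair $\{y,\sigma^ny\}$ with $n$ odd. The orbits of $\sigma$ are infinite, and on each of them the alternating sum of the coefficients vanishes on $D_0(S)$. So an effective divisor in $D_0(S)$ is a sum of dual pairs.

**Lemma 7.** *Every thickened product with divisor in $D_0(S)$ is good.*

*Proof.* Suppose first that $V_y\otimes V_{y'}$ is good for all unlinked dual pairs over $S$. Let $P=\bigotimes V_{y_k}$ have divisor in $D_0(S)$. Choose odd integers $n_k$ such that the points $y'_k=\sigma^{n_k}y_k$ are unlinked with each other and with all $y_l$. Put $P'=\bigotimes V_{y'_k}$. By (f),
$$P\otimes P'\simeq\bigotimes_k(V_{y_k}\otimes V_{y'_k}),$$
which is good. The divisor of $P'$ lies in $D_0(S)$, and its factors may be permuted freely. So $P'$ is a product of unlinked dual pairs, and is good. Hence $P$ is good.

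For $S=\mathbb C$, an unlinked dual pair gives a simple module, which is good by Proposition 6. So the lemma holds for $S=\mathbb C$. It remains to treat dual pairs over an arbitrary base.

Let $y=(i,ae^{x_1})$ and $V=V_i(a)$. By Lemma 1, after extending the base there are $x_2,\dots,x_N$ with $\sum_{k=1}^Nx_k^n=0$ for all $n\geq1$. Put $Q=\bigotimes_{k\ge2}V_i(ae^{x_k})$. Lemma 2, applied to $V$ and to $V^*$, gives
$$(V_y\otimes Q)\otimes(Q^\vee\otimes V_{\sigma y})\simeq\bigl(V^{\otimes N}\otimes(V^*)^{\otimes N}\bigr)\otimes_{\mathbb C}S.$$
The right side is good by the case $S=\mathbb C$. The left side contains $V_y\otimes V_{\sigma y}$, which is therefore good for every $y$.

Now let $n>0$ be odd. The product $V_y\otimes V_{\sigma y}\otimes\cdots\otimes V_{\sigma^ny}$ is good. Coevaluations on the inner factors embed $V_y\otimes V_{\sigma^ny}$ in it. For an unlinked pair the order of the factors is immaterial, so we are done. ∎

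**Proposition 8.** *Every thickened product $P$ in the principal block with $\nu_P=0$ is good.*

*Proof.* Every class in $D(S)/D_0(S)$ contains an effective divisor. If $P_1,P_2$ have the same class and $P_2$ is good, then $P_1$ is good, because $P_1\otimes P_2^\vee$ is good by Lemma 7. Hence the divisors whose class is represented by a good product form a subgroup $G(S)\supset D_0(S)$. A product is good if and only if its divisor lies in $G(S)$. We exhibit two kinds of elements of $G(S)$.

*First kind.* For $A_{j,b}\in\mathcal A_\Omega$ and $x\in\mathfrak m_S$, let $A_{j,b}[x]$ be the divisor obtained from $A_{j,b}$ by replacing each $Y_{i,a}$ with $(i,ae^x)$. Put $M_1=V_j(bq_j^{-1})\otimes V_j(bq_j)$. Let $M_2$ be a product of fundamental modules with highest monomial $Y_{j,bq_j^{-1}}Y_{j,bq_j}A_{j,b}^{-1}$.

By Lemma 4 these two modules share a composition factor. So $M_1^*\otimes M_2$ has a trivial subquotient. Put $P_l=M_l(e^x)$ for $l=1,2$. Then $P_1\otimes P_2^\vee$ is a subquotient of $P_1\otimes P_1^\vee\otimes P_2\otimes P_2^\vee$, which is good by Lemma 7. Thus $A_{j,b}[x]\in G(S)$.

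*Second kind.* For a divisor $\delta=\sum_k u_k\,(i_k,a_ke^{x_k})$, define its moments by
$$\mu_n(\delta)=\sum_ku_k\,x_k^n\otimes Y_{i_k,a_k}\in S\otimes_{\mathbb Z}\mathcal Y_\Omega,\qquad n\ge0.$$
Suppose that they all vanish. Then at each $(i,a)$ the positive and negative parts of $\delta$ have the same degree and the same power sums. They define isomorphic products $Q_1\simeq Q_2$ by Lemma 2. So $Q_1\otimes Q_2^\vee\simeq Q_1\otimes Q_1^\vee$ is good. Thus $\delta\in G(S)$.

Now let $\delta$ be the divisor of $P$. By Proposition 3(i), the condition $\nu_P=0$ says that
$$\mu_n(\delta)=\sum_{j,b}s_{j,b,n}\otimes A_{j,b}\qquad(n\ge1),$$
with $A_{j,b}\in\mathcal A_\Omega$ and $s_{j,b,n}\in\mathfrak m_S$ almost all zero. After extending the base, Lemma 1 gives finitely many $x_{j,b,l}$ with $\sum_lx_{j,b,l}^n=s_{j,b,n}$ for all $n\geq1$.

The divisor $\delta-\sum A_{j,b}[x_{j,b,l}]$ has $\mu_n=0$ for $n\ge1$. Its moment $\mu_0$ comes from an element of $\mathcal A_\Omega$, because $P$ lies in the principal block. Subtracting an integral combination of the $A_{j,b}[0]$ kills $\mu_0$ as well. Hence $\delta\in G(S)$. ∎

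**2.4. Proof of Theorem 2.**

*(i) implies (ii).* Let $M$ be as in (ii). By Theorem 1 and (c), $M$ is a subquotient of a sum $P=\bigoplus P_l$ of thickened products with $\ell$-weights in $\mathcal A_\Omega$, over bases $S_l$. The operator $\nu_P$ need not vanish, so we cancel it by an exact functor.

Choose a finite-dimensional $\mathfrak h_0\subset\mathfrak n_\Omega$ with $\nu_P\in\operatorname{End}(P)\otimes\mathfrak h_0$. Through $\nu$, the symmetric algebra of $\mathfrak h_0^*$ acts naturally on all subquotients of $P$. It acts through a quotient $Z$ by a power of the augmentation ideal. On $P_l$ it acts through a homomorphism $Z\to S_l$.

Let $\iota\in\mathfrak m_Z\otimes\mathfrak h_0$ be the canonical element. Proposition 3(iv) gives a thickened product $Q$ over an extension $S$ of $Z$, with $\ell$-weights in $\mathcal A_\Omega$ and $\nu_Q=-\iota$. Since $Q$ is free over $Z$, the module $M\otimes_ZQ$ is a subquotient of $\bigoplus P_l\otimes_ZQ$. Each summand is a thickened product over $S_l\otimes_ZS$ with $\nu=0$. It lies in $\mathcal T$ by Proposition 8.

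As $\nu_M=0$, we have $M\otimes_ZQ=M\otimes_{\mathbb C}\overline Q$, where $\overline Q=Q/\mathfrak m_ZQ$. The module $\overline Q$ is non-zero, and lies in $\mathcal T$ by Proposition 8. Finally $M$ embeds in $(M\otimes\overline Q)\otimes\overline Q^{\,*}$. So $M\in\mathcal T$.

*(ii) implies (iii).* For a module $N$, let $\mathfrak h(N)$ be the smallest subspace of $\mathfrak n$ with $\nu_N\in\operatorname{End}(N)\otimes\mathfrak h(N)$. Let $\mathfrak h$ be the sum of the $\mathfrak h(N)$ for $N\in\mathcal T$, and let $\Gamma$ be the group of blocks met by $\mathcal T$. Then $\mathcal T\subset\mathcal C(\Omega,\Gamma,\mathfrak h)$.

Let $M\in\mathcal C(\Omega,\Gamma,\mathfrak h)$ lie in one block. Tensoring with a simple object of $\mathcal T$ changes neither $\mathfrak h(M)$ nor membership in $\mathcal T$. So we may assume that $M$ lies in the principal block. For the same reason there is $N\in\mathcal T$ in the principal block with $\mathfrak h(M)\subset\mathfrak h(N)$.

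The vector group $H=\mathfrak h(N)^*$ acts on $M$ and $N$ by the exponential of $\nu$. It embeds in $GL(N)$ as a unipotent subgroup. Unipotent subgroups are observable: each of their finite-dimensional rational modules embeds in a rational module of the ambient group [BHM]. Dualizing, we see that the $H$-module $M$ is a quotient of a direct sum $F$ of tensor products of copies of $N$ and $N^*$. This $F$ is an object of $\mathcal T$. By Proposition 3(iii), $H$ acts on it by the exponential of $\nu_F$.

The space $X=(M\otimes F^*)^H=\operatorname{Hom}_H(F,M)$ is a $\mathbf U$-submodule of $M\otimes F^*$ with $\nu_X=0$. So $X\in\mathcal T$ by (ii). The evaluation $X\otimes F\to M$ is a surjective morphism of $\mathbf U$-modules. Hence $M\in\mathcal T$.

*(iii) implies (i).* The set $\mathcal M$ contains $Y_{i,b}Y_{i^*,b\kappa^n}$ for all odd $n$ and all $(i,b)$ with place in $\Omega$. For large $n$, the function $g_{i,a}$ takes the value $1$ on this monomial if $b=a$, and the value $-1$ if $b=aq_i^2$.

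*Shift-stability implies (i).* Fix a place in $\Omega$. By (b) and (e), some $m\in\mathcal M$ involves a variable $Y_{i,a}$ at this place. The numbers $g_{i,b}(m)$, for $b\in aq_i^{2\mathbb Z}$, have sum zero and are not all zero. Shifting $m$, we obtain (i) for all $(i,b)$ with $b\in aq^{2\mathbb Z}$.

Lemma 4 then gives $A_{i,aq_i}\in\mathcal G$. So for each neighbour $j$ of $i$, some element of $\mathcal M$ involves a variable $Y_{j,b}$ at the same place. Since the Dynkin diagram is connected, (i) follows. ∎

## 3. Consequences.

**Theorem 3.** *A module $M\in\mathcal C$ is a subquotient of a direct sum of tensor products of fundamental modules if and only if $\nu_M=0$.*

*Proof.* These subquotients form a tensor subcategory which contains all simple modules and on which $\nu$ vanishes. By Theorem 2 it equals $\mathcal C(\Omega,\Xi,0)$, where $\Omega$ is the set of all places. ∎

The condition holds whenever the centre of $\operatorname{End}_{\mathbf U}(M)$ is reduced. For example, it holds for every extension of one simple module by a non-isomorphic one.

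**Corollary 9.** *Let $L$ be a non-trivial simple module. The tensor subcategory generated by the $L(a)$, $a\in\mathbb C^\times$, contains every module $M$ in the principal block with $\nu_M=0$.*

*Proof.* This subcategory is stable under all shifts, and its support is the set of all places. ∎

**Corollary 10.** *For $\mathfrak g=\mathfrak{sl}_2$, the map $(\Omega,\Gamma,\mathfrak h)\mapsto\mathcal C(\Omega,\Gamma,\mathfrak h)$ is a bijection onto the set of all tensor subcategories of $\mathcal C$.*

*Proof.* The two duals of a simple module are its shifts by $q^{\pm2}$. So the last assertion of Theorem 2 always applies. ∎

**Remark.** Let $\mathfrak g=\mathfrak{sl}_n$. Each fundamental module is a subquotient of a product of vector representations. Products of $d$ thickened vector representations are modules over the convolution algebra $K^G(Z)$ of $n$-step flags in $\mathbb C^d$, and unthickened ones are modules over its specializations $H_*(Z^a)$; see [GRV] and [V, §3]. By Theorem 1, every object of $\mathcal C$ is thus a subquotient of a sum of modules over the algebras $K^G(Z)$. By Theorem 3, the finite-dimensional algebras $H_*(Z^a)$ suffice when $\nu_M=0$.

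**Remark.** Condition (i) of Theorem 2 is not automatic. Let $\mathfrak g=\mathfrak{sl}_n$ with $n\ge3$, and let $\mathcal T$ be generated by $V_1(1)$. Its iterated duals are the $V_1(q^{2nk})$ and the $V_{n-1}(q^{n(2k+1)})$. Each $\ell$-weight of these modules, other than the highest and the lowest, has a variable in its denominator which occurs in no numerator. So the monomials in $\mathcal M$ involve only the variables $Y_{1,q^{2nk}}$ and $Y_{n-1,q^{n(2k+1)}}$, and $g_{1,q^2}$ is never positive on $\mathcal M$.
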